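\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,eucal}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\title{Maximal Temperature\\ without the Split Property:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of D'Antoni, Longo and
R\u adulescu that there are non-split, twisted local conformal nets on $S^1$
with arbitrarily high maximal temperature. The original proof describes the
cores of the local algebras in terms of free group factors. Here an
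intermediate type I factor is excluded directly: it would force a sum of $N$
products of fields, with vacuum expectation proportional to $N$, to have norm
$O(\sqrt N)$.
\end{abstract}

\section{Introduction}

This note concerns the borderline between two phase space conditions in
Algebraic Quantum Field Theory, the split property and the existence of Gibbs
states for the conformal Hamiltonian $L$.

A conformal net on $S^1$ is split as soon as $e^{-\beta L}$ has finite trace
for every $\beta>0$ \cite{DLR,BDL}. The main theorem of D'Antoni, Longo and
R\u adulescu \cite{DLR} says that no single $\beta$ is enough: there are
twisted local nets which are not split although
$$
\Tr(e^{-\beta L})<\infty\iff\beta>\beta_0\ ,
$$
with $\beta_0>0$ as small as one wishes. We reprove this as
Theorem~\ref{main}.

The nets of \cite{DLR} act on the full Fock space, and their trace is a
geometric series. The depth of the theorem lies in the failure of the split
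property, which is obtained there as follows. The local algebras of a split net
are approximately finite-dimensional. On the other hand, once the one-particle
modular group has been determined, results of Shlyakhtenko \cite{S} and
R\u adulescu \cite{Rad} identify the core of a local algebra with
$L(\mathbb F_\infty)\otimes B(\ell^2)$, and this is not approximately
finite-dimensional.

We keep the nets and replace this whole chain by one inequality. Take a left
field in the upper semicircle and a right field in the lower one, with
correlation $c\neq0$, and move the pair by $N$ widely spaced dilations. The sum
of the $N$ products has vacuum expectation $Nc$. The left fields remain at a
positive distance from the lower semicircle and their one-particle vectors are
almost orthogonal; a type I factor separating left from right would then bound
the norm of the sum by $\sqrt{32N}$.

The inequality is a form of the Khintchine inequality of Haagerup and Pisier
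\cite{HP}. Playing $N$ against $\sqrt N$ is the method by which Bo\.zejko and
Speicher \cite{BS} proved non-injectivity of deformed Gaussian algebras; see
also Hiai \cite{Hi} and Nou \cite{N}. Hiai's criterion could replace
\cite{S,Rad} above, but the proof would still pass through approximate
finite-dimensionality, semidiscreteness and the spectrum of the modular
operator. What we add is that all these steps can be skipped: the type I factor
itself provides the tensor product, and the dilations provide the vectors.
Related results on inclusions are due to Longo, Tanimoto and Ueda \cite{LTU},
who show that infinite free powers of an inclusion have trivial relative
commutant, and to Correa da Silva and Lechner \cite{CL}, who obtain the same
conclusion for half-sided modular inclusions on the full Fock space. In the
first setting the energy levels are infinitely degenerate, and in the second
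the intervals share an endpoint.

Section 2 recalls the models. It contains nothing new, and proofs are included
only so that no result of the papers above has to be assumed. The argument
itself is Lemma~\ref{norm} and Proposition~\ref{nonsplit}.

\section{Conformal nets on $S^1$ from the full Fock space}

Intervals are open, non-empty, non-dense arcs of $S^1$, and $I'$ is the
interior of the complement of $I$. We write $G$ for the M\"obius group of the
unit disc, $R(\vartheta)$ for the rotations, $I_0$ for the upper semicircle, and
$$
\Lambda(t)z=\frac{z+a}{1+az}\ ,\qquad a=\tanh(t/2),
$$
for the dilations, which preserve $I_0$ and $I_0'$. Scalar products are linear
in the second variable.

As in \cite{DLR}, a \emph{conformal net} is a family of von Neumann algebras
$\cA(I)$ on one Hilbert space with the following properties.
\begin{description}
\item[\textnormal{\textsc{1. Isotony.}}] $\cA(I)$ increases with $I$.
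\item[\textnormal{\textsc{2. Covariance.}}] $U(g)\cA(I)U(g)^*=\cA(gI)$ for a
unitary representation $U$ of $G$, or of its universal cover.
\item[\textnormal{\textsc{3. Positive energy.}}]
$U(R(\vartheta))=e^{i\vartheta L}$ with $L\geq0$.\footnote{In the computations of
\cite{DLR} the operator $L$ carries a factor $2\pi$. This only rescales $\beta$.}
\item[\textnormal{\textsc{4. Vacuum.}}] Some $U$-invariant unit vector $\Omega$
is cyclic for $\bigvee_I\cA(I)$ and separating for $\bigcap_I\cA(I)$.
\end{description}
The net is \emph{irreducible} if the $\cA(I)$ generate all bounded operators.
It is \emph{twisted local} if
$$
Z\cA(I')Z^*\subset\cA(I)'\quad\text{for all }I,
$$
where $Z$ is a unitary that fixes $\Omega$ and commutes with $U$ and with the
modular groups $\Delta_I^{it}$ of the pairs $(\cA(I),\Omega)$.\footnote{The last
condition is phrased in \cite{DLR} as commutation with the quotient of
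$\Delta_I^{it}$ and the dilation group of $I$. As $Z$ commutes with $U$, the two
forms are equivalent.}

\subsection{The one-particle space}

Fix an integer $n\geq1$. We realize on the disc the one-particle space of the
$(n-1)$-th derivative of the $U(1)$-current, cf.\ \cite{GLW}. Let $\cH$ have
orthonormal basis $\e_0,\e_1,\dots$, let $\gamma_m=\binom{m+2n-1}{m}^{1/2}$, and
for $|z|<1$ put
$$
e_z=\sum_m\gamma_mz^m\e_m\ ,\qquad\text{so that}\qquad
\ip{e_w}{e_z}=(1-\bar wz)^{-2n}.
$$
These vectors are total. Every $g\in G$ satisfies
\begin{equation}\label{mob}
(1-\overline{gw}\,gz)^2=\overline{g'(w)}\,g'(z)\,(1-\bar wz)^2,
\qquad |w|,|z|\leq1,
\end{equation}
hence $u(g)e_z=g'(z)^ne_{gz}$ defines a continuous unitary representation of
$G$. In particular
\begin{equation}\label{rot}
u(R(\vartheta))\e_m=e^{i(m+n)\vartheta}\e_m\ .
\end{equation}
For real $f\in C^\infty(S^1)$ and an interval $I$ set
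$$
[f]=\sum_m\gamma_m\Big(\int_{S^1}f(z)z^{m+n}|dz|\Big)\e_m\ ,\qquad
H(I)=\{[f]:\operatorname{supp}f\subset I\}.
$$

\begin{Lemma}\label{one}
\begin{itemize}
\item[$(i)$] $u(g)[f]=[f_g]$, where $f_g(gz)=|g'(z)|^{n-1}f(z)$. Thus
$u(g)H(I)=H(gI)$.
\item[$(ii)$] If $f_1$ and $f_2$ have disjoint supports, then
$$
\ip{[f_1]}{[f_2]}=(-1)^n\iint\frac{f_1(w)f_2(z)}{|z-w|^{2n}}\,|dw|\,|dz|\ .
$$
\item[$(iii)$] $u(\Lambda(t))\to0$ weakly as $|t|\to\infty$.
\item[$(iv)$] The complex span of each $H(I)$ is dense in $\cH$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$: We have $\ip{e_w}{[f]}=\int f(z)z^n(1-\bar wz)^{-2n}|dz|$. The change of
variable $z\mapsto gz$, together with \eqref{mob} and the identity
$zg'(z)=|g'(z)|\,gz$ on $S^1$, gives $\ip{u(g)e_w}{[f_g]}=\ip{e_w}{[f]}$.

$(ii)$: Put $\zeta=\bar wz$. By Abel summation the scalar product is the limit,
as $\rho\uparrow1$, of $\iint f_1(w)f_2(z)\zeta^n(1-\rho\zeta)^{-2n}|dw||dz|$.
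On the supports $\zeta$ stays away from $1$, and
$\zeta(1-\zeta)^{-2}=-|z-w|^{-2}$.

$(iii)$: $|\ip{e_w}{u(\Lambda(t))e_z}|\leq
(1-a^2)^n(1-|w|)^{-2n}(1-|z|)^{-2n}$, and $a^2\to1$.

$(iv)$: Let $\xi\perp H(I)$ and fix $m$. A narrow bump function $f$ supported in
$I$ has $\ip{\e_m}{[f]}\neq0$. By \eqref{rot}, the function
$e^{i\vartheta}\mapsto\ip{\xi}{u(R(\vartheta))[f]}$ extends continuously to the
closed disc and is holomorphic inside. It vanishes for small $|\vartheta|$, hence
identically. Its $(m+n)$-th Fourier coefficient is
$\ip{\xi}{\e_m}\ip{\e_m}{[f]}$, so $\xi\perp\e_m$.
\end{proof}

\subsection{Second quantization}

On $\cF=\mathbb C\Omega\oplus\bigoplus_{m\geq1}\cH^{\otimes m}$ let $U(g)$ act by
the tensor powers of $u(g)$, and let $Z=Z^*$ reverse the order of the tensor
factors; both fix $\Omega$. For $h\in\cH$ let $\ell(h)$ be the operator of
tensoring by $h$ on the left, so that
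\begin{equation}\label{toep}
\ell(h)^*\ell(k)=\ip hk\,1\ .
\end{equation}
The left and right fields are $s(h)=\ell(h)+\ell(h)^*$ and $d(h)=Zs(h)Z$. They
are selfadjoint, of norm at most $2\|h\|$, and $s(h)\Omega=d(h)\Omega=h$. Left
and right creators commute, while
$[\ell(h)^*,Z\ell(k)Z]=\ip hk P_\Omega$, where $P_\Omega$ projects onto
$\mathbb C\Omega$. Therefore
\begin{equation}\label{comm}
[s(h),d(k)]=2i\operatorname{Im}\ip hk\,P_\Omega\ .
\end{equation}
The nets of \cite{DLR} are given by
$$
\cA_n(I)=\{s(h):h\in H(I)\}''.
$$

\begin{Prop}\label{net}
$\cA_n$ is an irreducible, twisted local conformal net.
\end{Prop}

\begin{proof}
Properties 1, 2, 3 follow from Lemma~\ref{one}$(i)$ and \eqref{rot}, and $Z$
clearly commutes with $U$. By Lemma~\ref{one}$(ii)$ scalar products between
$H(I)$ and $H(I')$ are real, so $Z\cA_n(I')Z\subset\cA_n(I)'$ by \eqref{comm}.

For $h_1,\dots,h_m\in H(I)$ consider the usual Wick products
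$$
W(h_1,\dots,h_m)=\sum_{j=0}^m
\ell(h_1)\cdots\ell(h_j)\,\ell(h_{j+1})^*\cdots\ell(h_m)^*,
$$
equal to $1$ for $m=0$ and to $s(h_1)$ for $m=1$. By \eqref{toep},
$$
s(h)W(h_1,\dots,h_m)=W(h,h_1,\dots,h_m)+\ip h{h_1}W(h_2,\dots,h_m),
$$
so by induction they span the unital $^*$-algebra $\cP$ generated by the fields
$s(h)$, $h\in H(I)$. For $W=W(h_1,\dots,h_m)$ we have
$$
W\Omega=h_1\otimes\cdots\otimes h_m\ ,\qquad
W^*\Omega=h_m\otimes\cdots\otimes h_1\ .
$$
Hence $\Omega$ is cyclic for every $\cA_n(I)$, by Lemma~\ref{one}$(iv)$. Being
cyclic for $Z\cA_n(I')Z$, it is also separating for $\cA_n(I)$, which gives
property 4. The same formulas show that $Z$ preserves $\cP\Omega$ and commutes
there with the Tomita operator $S_I:x\Omega\mapsto x^*\Omega$. As $\cP$ is
$^*$-strongly dense in $\cA_n(I)$, this subspace is a core for $S_I$, so $Z$
commutes with $\Delta_I=S_I^*S_I$.

Finally, by a partition of unity $\bigvee_I\cA_n(I)$ contains $s([f])$ for every
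real smooth $f$. Trigonometric $f$ give $s(\e_m)$ and $s(i\e_m)$. So this
algebra contains $2\ell(\e_m)=s(\e_m)-is(i\e_m)$, and
$P_\Omega=1-\sum_m\ell(\e_m)\ell(\e_m)^*$. Since $\Omega$ is cyclic, it is
$B(\cF)$.
\end{proof}

\section{Failure of the split property. Nets with a maximal temperature}

A net $\cA$ is \emph{split} if, whenever $\bar I\subset J$, some type I factor
lies between $\cA(I)$ and $\cA(J)$. Such a factor will enter only through the
next lemma.

\begin{Lemma}\label{norm}
Let $h_1,\dots,h_N$ and $k_1,\dots,k_N$ be unit vectors in $\cH$, with
$|\ip{h_i}{h_j}|\leq1/N$ for $i\neq j$. If $F\subset B(\cF)$ is a type I factor
such that $s(h_j)\in F$ and $d(k_j)\in F'$ for all $j$, then
$$
\Big\|\sum_js(h_j)d(k_j)\Big\|\leq\sqrt{32N}\ .
$$
\end{Lemma}

\begin{proof}
Write $\cF=\cK_1\otimes\cK_2$ with $F=B(\cK_1)\otimes1$, so that
$s(h_j)=x_j\otimes1$ and $d(k_j)=1\otimes y_j$. Our sum is
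$\sum_jx_j\otimes y_j$. It has the same norm as the operator on $\cF\otimes\cF$
$$
\sum_jx_j\otimes1\otimes1\otimes y_j=\sum_js(h_j)\otimes d(k_j)=C+C^*,
\qquad C=\sum_j\ell(h_j)\otimes d(k_j).
$$
By \eqref{toep},
$$
\|C\|^2=\Big\|\sum_{i,j}\ip{h_i}{h_j}\,1\otimes d(k_i)d(k_j)\Big\|
\leq4\sum_{i,j}|\ip{h_i}{h_j}|\leq8N\ .\qedhere
$$
\end{proof}

\begin{Prop}\label{nonsplit}
There is an interval $I$ with $\bar I\subset I_0$ such that no type I factor
lies between $\cA_n(I)$ and $\cA_n(I_0)$.
\end{Prop}

\begin{proof}
Let $h\in H(I_0)$ and $k\in H(I_0')$ come from non-zero, non-negative test
functions. By Lemma~\ref{one}$(ii)$, $c=\ip hk$ is real and non-zero; we
normalize so that $\|h\|=\|k\|=1$. Fix an integer $N>32/c^2$. By
Lemma~\ref{one}$(iii)$, for $t$ large enough the vectors
$$
h_j=u(\Lambda(jt))h\ ,\qquad k_j=u(\Lambda(jt))k\ ,\qquad j=1,\dots,N,
$$
satisfy $|\ip{h_i}{h_j}|\leq1/N$ for $i\neq j$. Moreover $\ip{h_j}{k_j}=c$ and
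$k_j\in H(I_0')$. The test functions of the finitely many $h_j$ have compact
supports in $I_0$, so all $h_j$ lie in one $H(I)$ with $\bar I\subset I_0$.

Suppose that $\cA_n(I)\subset F\subset\cA_n(I_0)$ with $F$ a type I factor. Then
$s(h_j)\in F$, and $d(k_j)\in\cA_n(I_0)'\subset F'$ by twisted locality.
Lemma~\ref{norm} yields
$$
N|c|=\Big|\Big\langle\Omega,\sum_js(h_j)d(k_j)\Omega\Big\rangle\Big|
\leq\sqrt{32N}\ ,
$$
against the choice of $N$.
\end{proof}

We say that a net has \emph{maximal temperature} $\beta_0^{-1}$, where
$\beta_0>0$, if $\Tr(e^{-\beta L})$ is finite exactly for $\beta>\beta_0$.

\begin{Thm}[\cite{DLR}]\label{main}
Given $T>0$, there is an irreducible, twisted local conformal net on $S^1$ which
has a maximal temperature greater than $T$ and is not split.
\end{Thm}

\begin{proof}
By Propositions \ref{net} and \ref{nonsplit} only the temperature of $\cA_n$
remains to be computed, and this is done as in \cite{DLR}. For $\beta>0$,
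\eqref{rot} shows that $e^{-\beta L}$ has trace $e^{-n\beta}/(1-e^{-\beta})$ on
$\cH$, whence
$$
\Tr(e^{-\beta L})=\sum_{m=0}^\infty
\Big(\frac{e^{-n\beta}}{1-e^{-\beta}}\Big)^m<\infty
\iff e^{-n\beta}+e^{-\beta}<1\ .
$$
The function $e^{-n\beta}+e^{-\beta}$ decreases strictly from $2$ to $0$, so it
takes the value $1$ at a unique $\beta_n>0$, and $\cA_n$ has maximal temperature
$\beta_n^{-1}$. If $n$ is so large that $e^{-n/T}+e^{-1/T}<1$, then
$\beta_n^{-1}>T$.
\end{proof}

\noindent\emph{Remark.} The maximal temperature can be prescribed exactly. Given
$\beta_0>0$, put $q=e^{-\beta_0}$ and choose integers $\nu_1,\nu_2,\ldots\geq0$
successively, each as large as possible subject to
$\sum_{j\leq n}\nu_jq^j\leq1-q$. The defect after step $n$ is less than $q^n$, so
$\sum_n\nu_nq^n=1-q$. Now let $\cH$ be the direct sum over $n$ of $\nu_n$ copies
of the $n$-th one-particle space, and $H(I)$ the algebraic direct sum of the
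local subspaces. Propositions \ref{net} and \ref{nonsplit} hold with the same
proofs, $h$ and $k$ being taken in one summand. The one-particle trace
$\sum_n\nu_ne^{-n\beta}/(1-e^{-\beta})$ is less than $1$ exactly for
$\beta>\beta_0$.

\smallskip
\noindent\emph{Remark.} The interval $I$ in Proposition~\ref{nonsplit} cannot be
arbitrary. By Buchholz, D'Antoni and Longo \cite[Cor.~6.4]{BDL}, the inclusion
$\cA_n(I)\subset\cA_n(I_0)$ is split when the inner distance of the two
intervals, as defined there, exceeds $\beta_n$. Thus $\cA_n$ is distal split,
contrary to a remark made without proof in the preprint version of \cite{DLR}.

\smallskip
The argument leaves a quantitative question unanswered.

\smallskip
\noindent\emph{Problem.} The infimum of the inner distances at which $\cA_n$
splits belongs to $(0,\beta_n]$. What is its value?

\end{document}
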